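\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\title[Normal bundle strata of rational curves]{Normal bundle strata of rational curves on hypersurfaces and other smooth varieties}
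\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational curves on a smooth complex variety $X$ are stratified by the splitting type $\vec{a}$ of the normal bundle, and deformation theory predicts a codimension $u(\vec{a})$ for each stratum. Larson confirmed this prediction for lines on general hypersurfaces. We extend her theorem to curves of arbitrarily large degree $e$, in a range linear in $e$: on a very general hypersurface of degree $2\le d\le n-2$ in $\pp^n$, every stratum with $u(\vec{a})+1\le e/n^4$ is a reduced local complete intersection of pure codimension $u(\vec{a})$. The main step is an expected dimension theorem valid on every smooth projective variety, at curves whose restricted tangent bundle is close to balanced.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $m\ge 3$. An immersion $\phi:\pp^1\to X$ has a \textit{restricted tangent bundle} $T_\phi:=\phi^*T_X$ and a \textit{normal bundle} $N_\phi:=T_\phi/T_{\pp^1}$. Let $R(X)$ be the space of such immersions up to reparameterization. For a sequence of integers $\vec{a}=(a_1\le\cdots\le a_{m-1})$, put $\O(\vec{a}):=\bigoplus\O(a_i)$ and
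\[R_{\vec{a}}(X):=\{\phi\in R(X): N_\phi\cong\O(\vec{a})\}.\]
Every component of this locus has codimension at most
\[u(\vec{a}):=h^1(\End\,\O(\vec{a}))=\sum_{i<j}\max\{a_j-a_i-1,0\},\]
its \textit{expected codimension}. We also write $u(E)=h^1(\End\,E)$ for any bundle $E$ on $\pp^1$. We ask when the expected codimension is attained.

For smooth rational curves in $\pp^3$, Eisenbud and Van de Ven \cite{EV1,EV2} showed that the strata are irreducible and have the expected dimension. In larger projective spaces they can be reducible \cite{AR}, and can have many components of different dimensions \cite{CR1}. On hypersurfaces, Larson \cite{L} proved that the strata of \textit{lines} on a general hypersurface have the expected codimension. She pointed out that the same questions make sense in higher degree, and that the examples of \cite{CR1} warn of worse behavior there.

The spaces being stratified are by now well understood. Yu \cite{Y} recently proved the Debarre--de Jong conjecture on the dimension of the space of lines. For a general hypersurface of degree $d\le n-2$ in $\pp^n$, Riedl and Yang \cite{RY}, extending \cite{HRS}, proved that the space of rational curves of degree $e$ is irreducible of dimension $(n+1-d)e+n-4$. Work on normal bundles in higher degree has concentrated on the general curve, which is known to be balanced in many cases \cite{CR2,R}. That is an open condition, and can be checked on one degeneration. To bound the dimension of a special stratum, one has to control all of its components.

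We prove two theorems. In the first, $R_e(X)\subset R(X)$ denotes the curves of degree $e$.

\begin{Theorem}\label{1}
Let $X\subset\pp^n$ be a very general hypersurface of degree $d$, where $2\le d\le n-2$, and let $\vec{a}=(a_1,\ldots,a_{n-2})$ have sum $(n+1-d)e-2$. If
\[e\ge n^4\,(u(\vec{a})+1),\]
then $R_{\vec{a}}(X)$ is a reduced local complete intersection, and each of its components has codimension exactly $u(\vec{a})$ in $R_e(X)$. At a general point of each component, the deformations of the curve induce a versal deformation of its normal bundle. If $e\ge n^5(u(\vec{a})+n)$, then $R_{\vec{a}}(X)$ is also non-empty.
\end{Theorem}

\begin{remark}
The dimension of $R_e(X)$ is linear in $e$, so the range of codimensions in Theorem \ref{1} has the best possible order of growth in $e$. The powers of $n$ have not been optimized. We do not prove that the strata are irreducible.
\end{remark}

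\begin{Example}
Let $X\subset\pp^6$ be a very general quartic, and let $3e-2=4c$ with $e$ large. The first strata of $R_e(X)$ and their codimensions are as follows.
\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
$\vec{a}-(c,c,c,c)$ & $(0,0,0,0)$ & $(-1,0,0,1)$ & $(-1,-1,1,1)$ & $(-2,0,1,1)$ & $(-1,-1,0,2)$\\ \hline
codimension & 0 & 1 & 4 & 5 & 5
\end{tabular}
\end{center}
By versality, each of them lies in the closure of every more balanced one.
\end{Example}

The second theorem makes no assumption on the variety. For $T=\bigoplus\O(b_i)$ with $b_1\le\cdots\le b_m$, set
\[\mu(T):=\frac{\deg T}{m}\qquad\text{and}\qquad w(T):=\sum_{i<j}(b_j-b_i)=h^0(\End\,T(-1)).\]
Thus $w(T)\le m^2/4$ when $T$ is balanced.

\begin{Theorem}\label{2}
Let $X$ be any smooth complex projective variety of dimension $m\ge3$, and let $\phi\in R_{\vec{a}}(X)$ satisfy
\[\mu(T_\phi)>5u(\vec{a})+4w(T_\phi)+3m^2.\]
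Then near $\phi$ the space $R(X)$ is smooth, and $R_{\vec{a}}(X)$ is a reduced local complete intersection of codimension $u(\vec{a})$. The family of normal bundles is versal at a general point of every component of $R_{\vec{a}}(X)$ through $\phi$.
\end{Theorem}

\begin{remark}
The term $w(T_\phi)$ cannot be dropped. Every curve of tridegree $(1,e,e+1)$ in $(\pp^1)^3$ has normal bundle $\O(2e)\oplus\O(2e+2)$, whose expected codimension is $1$.
\end{remark}

The proof of Theorem \ref{2} uses no degeneration. A deformation $v\in H^0(T_\phi)$ changes the normal bundle in two ways: through the geometry of $X$, which enters linearly over functions on $\pp^1$, and through the derivative of $v$. A family of small codimension has many tangent vectors $v$ such that $tv$ and $t^2v$ are tangent as well, where $t$ is the coordinate on $\pp^1$. Taking a second difference along these three vectors cancels the contribution of $X$, and what is left is linear algebra on $\pp^1$.

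To deduce Theorem \ref{1}, we bound $w(T_\phi)$ on every family of small codimension. Here we use the Grauert--M\"ulich method. Its application to families of small codimension, and the role of finite covers of $X$ as the obstacle to it, come from work of Lehmann, Riedl and Tanimoto \cite{LRT}. We exclude the covers by bend-and-break, with dimension counts in the style of \cite{HRS}.

In Section 2, we put a scheme structure on $R_{\vec{a}}(X)$ and compute the Kodaira--Spencer map of the normal bundle. Section 3 contains the proof of Theorem \ref{2}. In Section 4, we study restricted tangent bundles on very general hypersurfaces. We prove Theorem \ref{1} in Section 5.

\section{The scheme $R_{\vec{a}}(X)$}

Fix an affine coordinate $t$ on $\pp^1$. For a bundle $E$, we regard sections of $E(j)$ as sections of $E$ with a pole of order at most $j$ at $\infty$. We identify the canonical bundle with $\O(-2)$ by means of $dt$. A map $\phi$ is \textit{free} if $T_\phi$ is globally generated. In that case $\Mor(\pp^1,X)$ is smooth at $\phi$, with tangent space $H^0(T_\phi)$.

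For the existence statement in Theorem \ref{1} we need to allow cusps. Let $D\subset\mathbb{A}^1$ be a reduced divisor of degree $k\ge0$, with equation $h(t)$. Let
\[M_D\subset\Mor(\pp^1,X)\]
be the locally closed subscheme of maps whose differential vanishes exactly on the divisor $D$. For $\phi\in M_D$, write $T=T_\phi$ and
\[\sigma:=d\phi/dt\in H^0(T(-2)).\]
Then $\sigma/h$ defines a subbundle $\O(k+2)\subset T$, and we denote the quotient by
\[\pr:T\longrightarrow N=N_\phi .\]
We use the same letters for the universal objects on $M_D\times\pp^1$, and write $\ev$ for the evaluation map to $X$. The tangent space $T_\phi M_D\subset H^0(T)$ contains $H^0(T(-2D))$. The group $\mathrm{PGL}_2$ acts freely on $M_\emptyset$ with quotient $R(X)$, so local questions about $R(X)$ may be studied on $M_\emptyset$.

\subsection{The Kodaira--Spencer map}
Near $\phi$, the family of normal bundles is induced from the semiuniversal deformation of $N_\phi$. The base of that deformation is a neighborhood of $0$ in $H^1(\End\,N_\phi)$, and $0$ is its only point with the splitting type of $N_\phi$. We give the stratum through $\phi$ the scheme structure of the fiber over $0$. The differential of the classifying map is the Kodaira--Spencer map
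\[\kappa:T_\phi M_D\longrightarrow H^1(\End\,N_\phi).\]
At a smooth point of $M_D$, the family is versal exactly when $\kappa$ is surjective. We record two consequences.
\begin{enumerate}
\item[(K1)] If the splitting type of $N$ is constant on a smooth subvariety $B\subset M_D$, then $\kappa$ vanishes on $T_\phi B$.
\item[(K2)] In the smooth locus of $R(X)$, the scheme $R_{\vec{a}}(X)$ is locally cut out by $u(\vec{a})$ equations. If $\kappa$ is surjective at a general point of each component, then it is a generically smooth local complete intersection of codimension $u(\vec{a})$, and hence is reduced.
\end{enumerate}

\subsection{An explicit local formula}
Every finite subset of $X$ lies in an affine open set with an \'etale map to $\mathbb{A}^m$. Choose such an open set $X_0$ containing $\phi(D\cup\{\infty\})$, and another one $X_1$ containing $\phi(\pp^1)\setminus X_0$. On a small affine neighborhood $M'$ of $\phi$ in $M_D$, we can cover $M'\times\pp^1$ by affine open sets $\U_0,\U_1$ such that $\ev(\U_\alpha)\subset X_\alpha$ and $\U_1$ misses $M'\times(D\cup\{\infty\})$. Let $U_0,U_1\subset\pp^1$ be their fibers over the map under consideration.

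For a function $f$ on $U_0\cap U_1$, let $\Res f$ be the sum of the residues of $f\,dt$ at the points outside $U_0$. Serre duality between $H^0(E)$ and $H^1(E^*(-2))$ is given by applying $\Res$ to the pairing of a section with a \v{C}ech cocycle.

The \'etale coordinates give flat torsion-free connections $\nabla^\alpha$ on $T_{X_\alpha}$. Their difference $\Gamma=\nabla^1-\nabla^0$ is a tensor on $X_0\cap X_1$ with $\Gamma(v)v'=\Gamma(v')v$. We pull these back by $\ev$, and write $\nabla^\alpha_t$ for the derivative along $\pp^1$ and $\nabla^\alpha_v$ for the derivative along $v\in T_\phi M_D$. Because there is no torsion,
\begin{equation}\label{torsion}
\nabla^\alpha_v\sigma=\nabla^\alpha_tv .
\end{equation}

Choose splittings $s_\alpha:N\to T$ of $\pr$ over $\U_\alpha$. On the overlap, $\sigma$ generates the kernel of $\pr$, so $s_1-s_0=\sigma\otimes\theta$ for a section $\theta$ of $N^*$. Given $\psi\in H^0(\End\,N(-2))=H^1(\End\,N)^*$, put
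\[\Psi_\alpha:=s_\alpha\circ\psi\circ\pr\qquad\text{and}\qquad\xi:=\theta\circ\psi\circ\pr.\]
Here $\Psi_\alpha$ is a section of $\End\,T(-2)$ on $U_\alpha$, and $\xi$ is a section of $T^*$ on $U_0\cap U_1$. They satisfy
\begin{equation}\label{Psi}
\Psi_\alpha\sigma=0,\qquad \Psi_1-\Psi_0=\sigma\otimes\xi .
\end{equation}

\begin{Lemma}\label{formula}
Up to a universal sign, for every $v\in T_\phi M_D$ we have
\[\langle\psi,\kappa(v)\rangle=\Res\big(\tr(\Psi_0\Gamma(v))+\xi(\nabla^1_tv)\big)=\Res\big(\tr(\Psi_0\Gamma(v))-(\nabla^1_t\xi)(v)\big).\]
\end{Lemma}

\begin{proof}
The operators $\pr\circ\nabla^\alpha\circ s_\alpha$ are connections on $N$ over $\U_\alpha$, and $\kappa(v)$ is represented by their difference in the direction $v$. Using $\pr\sigma=0$ and \eqref{torsion}, this difference is
\[\pr\circ\Gamma(v)\circ s_0+\pr(\nabla^1_tv)\otimes\theta .\]
Composing with $\psi$ and taking the trace gives the first formula. The second follows because exact differentials have no residues.
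\end{proof}

\section{Proof of Theorem \ref{2}}

We show that $\kappa$ can fail to be surjective only in large codimension.

\begin{Theorem}\label{versal}
Let $B\subset M_D$ be an irreducible locally closed subvariety of free maps, of codimension $\gamma$ in $\Mor(\pp^1,X)$. Let $\phi\in B$ be general. If
\[\mu(T_\phi)>5\gamma+4w(T_\phi)+(k+3)m^2,\]
then $\kappa:T_\phi M_D\to H^1(\End\,N_\phi)$ is surjective.
\end{Theorem}

Throughout the proof we shrink $B$ so that it is smooth and affine, lies in an open set $M'$ as in Section 2, and carries constant splitting types for $T$ and $N$. Write $w=w(T)$. The subspace $T_\phi B\subset H^0(T)$ has codimension $\gamma$.

\subsection{First differences}

\begin{Lemma}\label{first}
We have $h^0(\End\,N)\le 2\gamma+w+3(m-1)^2$.
\end{Lemma}

\begin{proof}
Let $V\subset H^0(T(-1))$ consist of the $v$ such that $v$ and $tv$ lie in $T_\phi B$. It has codimension at most $2\gamma$. If $\psi\in H^0(\End\,N(-3))$, then both $\psi$ and $t\psi$ lie in $H^0(\End\,N(-2))$. By (K1) and Lemma \ref{formula}, every $v\in V$ satisfies
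\[0=\langle\psi,\kappa(tv)\rangle-\langle t\psi,\kappa(v)\rangle=\Res\xi(v).\]
Hence the linear map $\psi\mapsto[\xi]\in H^1(T^*(-1))=H^0(T(-1))^*$ has rank at most $2\gamma$.

If $\psi$ is in its kernel, write $\xi=\chi_1-\chi_0$ with $\chi_\alpha$ a section of $T^*(-1)$ on $U_\alpha$. By \eqref{Psi}, the sections $\Psi_\alpha-\sigma\otimes\chi_\alpha$ glue to an element of $H^0(\End\,T(-3))$ whose composite with $\pr$ is $\psi\circ\pr$. So the kernel has dimension at most $h^0(\End\,T(-3))\le w$, and $h^0(\End\,N(-3))\le2\gamma+w$. Each twist by $\O(1)$ adds at most $(m-1)^2$ sections.
\end{proof}

\subsection{Second differences}
Call $v\in H^0(T(-2))$ \textit{admissible} if $v$, $tv$ and $t^2v$ all lie in $T_\phi B$. This is at most $3\gamma$ linear conditions. Let $f$ be a section of a tensor bundle of $T$ over an open subset of $(B\times\pp^1)\cap\U_\alpha$. For admissible $v$, define sections on the fiber over $\phi$ by
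\[f^{(1)}:=\nabla_{tv}f-t\nabla_vf,\qquad f^{(2)}:=\nabla_{t^2v}f-2t\nabla_{tv}f+t^2\nabla_vf,\]
where $\nabla=\nabla^\alpha$. Both depend linearly on $v$. If $f$ has a pole of order at most $j$ along $B\times\{\infty\}$, then $f^{(i)}$ has a pole of order at most $j+i$ at $\infty$. Bounds on poles along $B\times D$ are preserved.

\begin{Lemma}\label{rules}
The operations $f\mapsto f^{(1)}$ and $f\mapsto f^{(2)}$ have the following properties.
\begin{enumerate}
\item Each satisfies the Leibniz rule and commutes with contractions.
\item They kill tensors pulled back from open subsets of $X$, and on the overlap they do not depend on $\alpha$.
\item $\sigma^{(1)}=v$ and $\sigma^{(2)}=0$.
\item $(\nabla_tf)^{(2)}=\nabla_t(f^{(2)})+2f^{(1)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each operation is a combination of first order derivatives with functions of $t$ as coefficients, which gives (1). The derivative along $v$ of a pulled back tensor is linear in $v$ over functions of $t$, and so is $\nabla^1_v-\nabla^0_v$. Such expressions cancel in both differences, which gives (2). By \eqref{torsion},
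\[\sigma^{(1)}=\nabla_t(tv)-t\nabla_tv=v,\qquad\sigma^{(2)}=\nabla_t(t^2v)-2t\nabla_t(tv)+t^2\nabla_tv=0 .\]
Finally, $\nabla$ is flat, so $\nabla_t$ commutes with derivatives along $B$. Differentiating the definition of $f^{(2)}$ gives $\nabla_t(f^{(2)})=(\nabla_tf)^{(2)}-2\nabla_{tv}f+2t\nabla_vf$, which is (4).
\end{proof}

Suppose from now on that $\kappa$ is not surjective at a general point of $B$. After shrinking $B$, the restriction of $\kappa$ to $H^0(T(-2D))$ is a map of vector bundles of constant rank. We can therefore choose a section $\psi$ of $\End\,N(-2)$ on $B\times\pp^1$ which, at every point of $B$, is non-zero and annihilates $\kappa(H^0(T(-2D)))$. Form $\Psi_\alpha$ and $\xi$ over all of $B$.

By Lemma \ref{formula} and Serre duality, the cocycle $\tr(\Psi_0\Gamma(\cdot))-\nabla_t^1\xi$ has trivial class in $H^1(T^*(2D)(-2))$ at every point of $B$. These groups form a vector bundle on the reduced affine variety $B$. Hence there are sections $\eta_\alpha$ of $T^*(2D)(-2)$ on $(B\times\pp^1)\cap\U_\alpha$ with
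\begin{equation}\label{eta}
\eta_1-\eta_0=\tr(\Psi_0\Gamma(\cdot))-\nabla^1_t\xi .
\end{equation}
The next lemma extracts from \eqref{eta} a statement in which $\Gamma$ no longer appears.

\begin{Lemma}\label{second}
There is a subspace $V\subset H^0(T(-2))$ of codimension at most $3\gamma+h^0(\End\,N)$ with the following property. For $v\in V$ there are sections $A_\alpha(v)$ of $\End\,T(D)(-1)$ on $U_\alpha$, depending linearly on $v$, such that
\begin{equation}\label{A}
A_1(v)-A_0(v)=v\otimes\xi\qquad\text{and}\qquad\pr(A_\alpha(v)\sigma)+\psi(\pr v)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $v$ be admissible. Applying Lemma \ref{rules} to \eqref{Psi} and \eqref{eta}, we find
\begin{align}
\Psi_\alpha^{(1)}\sigma+\Psi_\alpha v&=0, & \Psi_1^{(1)}-\Psi_0^{(1)}&=v\otimes\xi+\sigma\otimes\xi^{(1)},\label{d1}\\
\Psi_\alpha^{(2)}\sigma&=0, & \Psi_1^{(2)}-\Psi_0^{(2)}&=\sigma\otimes\xi^{(2)},\label{d2}
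\end{align}
and
\begin{equation}\label{d3}
\eta_1^{(2)}-\eta_0^{(2)}=\tr(\Psi_0^{(2)}\Gamma(\cdot))-\nabla^1_t(\xi^{(2)})-2\xi^{(1)} .
\end{equation}
Each $\Psi_\alpha^{(2)}$ is a regular section of $\End\,T$ on $U_\alpha$. By \eqref{d2}, they induce a global endomorphism of $N$. Let $V$ be the space of admissible $v$ for which this endomorphism is zero. Its codimension is bounded as claimed.

Let $v\in V$. The section $\sigma$ vanishes to order $1$ on $D$, to order $2$ at $\infty$, and nowhere else. So we can write $\Psi_\alpha^{(2)}=\sigma\otimes\zeta_\alpha$ with $\zeta_\alpha$ a section of $T^*(D)(2)$ on $U_\alpha$, and then $\xi^{(2)}=\zeta_1-\zeta_0$. By the symmetry of $\Gamma$,
\[\tr(\Psi_0^{(2)}\Gamma(\cdot))=\zeta_0\circ\Gamma(\sigma)=\nabla^0_t\zeta_0-\nabla^1_t\zeta_0 .\]
Substituting in \eqref{d3} gives
\[\xi^{(1)}=\omega_0-\omega_1,\qquad\text{where}\qquad\omega_\alpha:=\tfrac12\big(\eta_\alpha^{(2)}+\nabla^\alpha_t\zeta_\alpha\big).\]
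Differentiation in $t$ raises a bound on poles along $D$ by one and lowers a bound at $\infty$ by one. Thus $\omega_\alpha$ is a section of $T^*(2D)(1)$ on $U_\alpha$, and
\[A_\alpha(v):=\Psi_\alpha^{(1)}+\sigma\otimes\omega_\alpha\]
is a section of $\End\,T(D)(-1)$. Both equations in \eqref{A} now follow from \eqref{d1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{versal}]
We continue to suppose that $\kappa$ is not surjective. The coefficients of the characteristic polynomial of $\psi$ are regular functions on $\pp^1$ vanishing at $\infty$, so $\psi$ is nilpotent.

Let $b$ be the least degree of a summand of $T$. Since $T(-b)$ is globally generated and $\psi\neq0$, we can choose $z\in H^0(T(-b))$ with $\psi(\pr z)\ne0$. Consider
\[G:=\{g\in H^0(\O(b-2)): gz\in V\text{ and }[g\xi]=0\text{ in }H^1(T^*(b-2))\},\]
where $V$ is as in Lemma \ref{second}. By Serre duality,
\begin{equation}\label{G}
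\dim G\ge b-1-3\gamma-h^0(\End\,N)-h^0(T(-b)).
\end{equation}
For $g\in G$, write $g\xi=\chi_1-\chi_0$ with $\chi_\alpha$ a section of $T^*(b-2)$ on $U_\alpha$, chosen linearly in $g$. By the first equation in \eqref{A}, the sections $A_\alpha(gz)-z\otimes\chi_\alpha$ agree on the overlap. We obtain a linear map
\[G\longrightarrow H^0(\End\,T(D)(-1)).\]

We claim that it is injective. If $g$ is in the kernel, then $A_\alpha(gz)=z\otimes\chi_\alpha$, and the second equation in \eqref{A} reads
\[\chi_\alpha(\sigma)\,\pr z+g\,\psi(\pr z)=0 .\]
If $g\ne0$, then $\pr z$ is an eigenvector of $\psi$ over $\cc(t)$. As $\psi$ is nilpotent, this forces $\psi(\pr z)=0$, contrary to the choice of $z$. The claim follows, and so $\dim G\le w+km^2$.

Let $s=\deg T-mb$. Then $s\le w$, $b=\mu(T)-s/m$ and $h^0(T(-b))=m+s$. Combining the bound on $\dim G$ with \eqref{G} and Lemma \ref{first}, we get
\begin{align*}
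\mu(T)&\le3\gamma+h^0(\End\,N)+3w+m+1+km^2\\
&\le5\gamma+4w+(k+3)m^2 .
\end{align*}
This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
Every summand of $T_\phi$ has degree at least $\mu(T_\phi)-w(T_\phi)/m>0$. So $\phi$ is free, and $R(X)$ is smooth near $\phi$. Let $B\subset M_\emptyset$ be the set of free maps lying over a component of $R_{\vec{a}}(X)$ through $\phi$. Its codimension is at most $u(\vec{a})$. By semicontinuity, $w(T)\le w(T_\phi)$ at a general point of $B$. Theorem \ref{versal} with $k=0$ shows that $\kappa$ is surjective there, and (K2) finishes the proof.
\end{proof}

\section{The restricted tangent bundle in general}

For the rest of the paper, $X\subset\pp^n$ is a very general hypersurface of degree $d$ with $2\le d\le n-2$. Put $m=n-1$ and $\iota=n+1-d\ge3$. Generality is used only through the following two results of Riedl and Yang \cite{RY} on Kontsevich spaces, proved for $d<(n+1)/2$ in \cite{HRS}. They hold for every $e\ge1$.
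\begin{enumerate}
\item[(R1)] The space $\Mbar_{0,0}(X,e)$ is irreducible of dimension $\iota e+m-3$.
\item[(R2)] Every fiber of $\ev:\Mbar_{0,1}(X,e)\to X$ has dimension $\iota e-2$. (In the language of \cite{RY}, every point of $X$ is $e$-level.)
\end{enumerate}

\subsection{Curves that lift to a cover}
Fix a finite surjective morphism $\pi:X'\to X$ of degree greater than $1$, with $X'$ normal and irreducible. Say that a stable map of degree $e$ \textit{lifts} if it lies in the image of $\Mbar_{0,0}(X',e)$, where degrees are measured by $\pi^*\O(1)$. This is a closed condition. If a stable map lifts, then so does each of its non-contracted components.

\begin{Lemma}\label{line}
For every $e\ge1$, some stable map of degree $e$ does not lift.
\end{Lemma}

\begin{proof}
Every line is a component of a tree of $e$ lines, so it is enough to show that a general line does not lift. Let $F$ be the variety of free lines, which is irreducible by (R1), and let $P\to F$ be the universal line. The map $P\to X$ is smooth. Its general fiber is a smooth complete intersection of dimension $\iota-2\ge1$, and so is irreducible. Hence $P\times_XX'$ is irreducible, and for a general line $L$ all components of $\pi^{-1}(L)$ have the same degree over $L$. If $L$ lifts, they all have degree $1$.

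On the other hand, $X$ is simply connected, so by purity $\pi$ is branched along a non-empty divisor, which is ample. Since $P\to X$ is smooth, $L$ meets this divisor transversally at general points. Over such a point, $\pi^{-1}(L)\to L$ has a branch of the form $x\mapsto x^l$ with $l\ge2$. This is a contradiction.
\end{proof}

We say that a family of curves \textit{passes through $j$ general points} if a general $j$-tuple of points of $X$ lies on one of its members.

\begin{Proposition}\label{cover}
Let $\B_0\subset\Mbar_{0,0}(X,e)$ be an irreducible closed subvariety whose general member has irreducible domain and lifts. If $\B_0$ passes through $j\ge1$ general points, then its codimension is at least $(j+1)/3$.
\end{Proposition}

\begin{proof}
We prove a pointed version. For an irreducible closed subvariety $\B\subset\Mbar_{0,1}(X,e)$ with $\Sigma=\ev(\B)$, define
\[\rho(\B):=\iota e-2+\dim\Sigma-\dim\B,\qquad\epsilon(\B):=\begin{cases}0&\text{if }\Sigma=X,\\1&\text{otherwise.}\end{cases}\]
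By (R2), $\rho(\B)\ge0$. We claim that if the image $\B_0$ of $\B$ in $\Mbar_{0,0}(X,e)$ satisfies the hypotheses of the proposition, then
\begin{equation}\label{claim}
\rho(\B)+\epsilon(\B)\ge(j+1)/3 .
\end{equation}
The proposition is the case where $\B$ is the universal curve over $\B_0$.

If $\rho(\B)=\epsilon(\B)=0$, then $\B_0$ is all of $\Mbar_{0,0}(X,e)$ by (R1), which contradicts Lemma \ref{line}. This proves \eqref{claim} for $j\le2$. We now assume $j\ge3$ and use induction on $e$.

\smallskip
\textit{Step 1: breaking the curve.} Let $\B_1\subset\Mbar_{0,j-1}(X,e)$ be the irreducible variety obtained from $\B_0$ by adding $j-1$ marked points. Its fiber over a general $(x_1,\ldots,x_{j-1})\in X^{j-1}$ contains a complete curve of maps with moving images and irreducible general domain. By bend-and-break, some member has the first two markings on different components. Indeed, otherwise we could blow down the total space, away from these two sections, to a $\pp^1$-bundle with two disjoint sections of negative self-intersection.

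This member has a node separating the first two markings. Both sides of the node have positive degree, because a side of degree zero would carry two markings and the $x_i$ are distinct. The maps with a node separating the first two markings form a $\mathbb{Q}$-Cartier divisor. It therefore meets $\B_1$ in a divisor with a component dominating $X^{j-1}$. Forget the markings, and take a component of largest dimension among those in the preimage in $\B$ that dominate the resulting divisor of $\B_0$. We obtain an irreducible $\B'\subset\B$ such that
\begin{itemize}
\item $\dim\B'=\dim\B-1$, and $\B'$ passes through $j-1$ general points;
\item at least two components of its general member sweep out $X$.
\end{itemize}

\smallskip
\textit{Step 2: counting parameters.} Label the components of the general member of $\B'$, after a generically finite base change, and let $\nu\ge1$ be its number of nodes. View it as a tree rooted at the marked point. Each component $C$ has a base point $q_C$, which is either the marked point or the node leading toward it. A non-contracted component $(C,q_C)$ of degree $e_C$ moves in an irreducible family $\B_C\subset\Mbar_{0,1}(X,e_C)$. Write $\rho_C$ and $\epsilon_C$ for its invariants, and call $C$ \textit{dominant} if it sweeps out $X$. Put $\Sigma'=\ev(\B')$ and $\epsilon'=\epsilon(\B')$.

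We specify a member of $\B'$ by choosing the image of the marked point and then working outward. Suppose $C$ carries $l$ nodes other than $q_C$. Once the image of $q_C$ is known, $C$ and these nodes depend on at most $\iota e_C-2-\rho_C+l$ parameters if $C$ is not contracted, and on at most $l-2$ parameters if it is.

Let $\delta$ be the number of dominant $C$ with $\epsilon_C=1$ whose neighbor toward the root exists and is dominant. That neighbor meets the proper subvariety $\ev(\B_C)$ in a finite set, so the position of $q_C$ on it contributes no parameter. Summing over the $\nu+1$ components,
\[\dim\B-1\le\dim\Sigma'+\iota e-2-\nu-\delta-\sum_C\rho_C .\]
Since $\Sigma'\subset\Sigma$, we have $\dim\Sigma'+\epsilon'\le\dim\Sigma+\epsilon(\B)$. Therefore
\begin{equation}\label{count}
\rho(\B)+\epsilon(\B)\ge\epsilon'+(\nu-1)+\delta+\sum_C\rho_C .
\end{equation}

\smallskip
\textit{Step 3: induction.} Let $\tau\ge2$ be the number of dominant components. We check that
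\begin{equation}\label{eps}
\epsilon'+(\nu-1)+\delta\ge\sum_{C\text{ dominant}}\epsilon_C .
\end{equation}
If every component is dominant, the right side equals $\epsilon'+\delta$. Otherwise $\nu\ge\tau$, which settles the case $\epsilon'=1$. If $\epsilon'=0$, take a non-contracted component nearest to the root. Its base point has the same image as the marked point, so it is dominant with $\epsilon_C=0$. The right side is then at most $\tau-1\le\nu-1$.

Each dominant component lifts and has degree less than $e$. Let $j_C\ge1$ be the largest number of general points through which its family passes. Then $\sum j_C\ge j-1$. By \eqref{count}, \eqref{eps} and induction,
\[\rho(\B)+\epsilon(\B)\ge\sum_{C\text{ dominant}}\frac{j_C+1}{3}\ge\frac{j-1+\tau}{3}\ge\frac{j+1}{3}.\qedhere\]
\end{proof}

\subsection{Gaps in the splitting type}
For any non-constant map $\phi$, let $N_\phi$ be the quotient of $T_\phi$ by the saturation of the image of $d\phi$. On $M_D$ this agrees with the earlier definition.

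\begin{Proposition}\label{GM}
Let $B\subset\Mor(\pp^1,X)$ be an irreducible locally closed subvariety of free maps of degree $e$, of codimension $\gamma$. Suppose that $e>4dm^2\gamma$, and that for general $\phi\in B$ every summand of $N_\phi$ has degree at least $4\gamma$. Write $T_\phi=\bigoplus\O(b_i)$ with $b_1\le\cdots\le b_m$. Then $b_{i+1}-b_i\le\gamma+1$ for all $i$. In particular, $w(T_\phi)\le m^3(\gamma+1)/6$.
\end{Proposition}

\begin{proof}
We may assume that $B$ is smooth and that $T$ has constant splitting type.

\smallskip
\textit{Step 1: the general fiber of $\ev:B\times\pp^1\to X$ is irreducible.} Suppose all summands of a bundle $E$ on $\pp^1$ have degree at least $\gamma$. Then the sections of a subsheaf of smaller rank have codimension greater than $\gamma$ in $H^0(E)$. So a subspace of codimension at most $\gamma$ surjects onto the fiber at a general point $x$, and the kernel has codimension at most $\gamma$ in $H^0(E(-x))$.

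Apply this repeatedly to the image of $T_\phi B$ in $H^0(N_\phi)$, which has codimension at most $\gamma$. We find that it surjects onto the sum of the fibers of $N_\phi$ at $3\gamma+1$ general points. Hence $B$ passes through $3\gamma+1$ general points of $X$.

Let $X'$ be the normalization of $X$ in the algebraic closure of $\cc(X)$ in $\cc(B\times\pp^1)$. A general member of $B$ factors through $X'$, and the image of $B$ in $\Mbar_{0,0}(X,e)$ has codimension at most $\gamma$. If $X'\to X$ had degree greater than $1$, Proposition \ref{cover} would give $\gamma\ge(3\gamma+2)/3$. Thus $X'=X$, as required.

\smallskip
\textit{Step 2: a large gap gives a subsheaf of $T_X$.} On $\{\phi\}\times\pp^1$, consider
\[\K:=\ker\big(T_\phi B\otimes\O\oplus T_{\pp^1}\to T\big)\ \subset\ \K':=\ker\big(H^0(T)\otimes\O\oplus T_{\pp^1}\to T\big).\]
The bundle $\K'$ is an extension of $T_{\pp^1}$ by copies of $\O(-1)$, so $H^1(\K')=0$. The quotient $\K'/\K$ is a subsheaf of $\O^\gamma$. Hence $h^1(\K)\le\gamma$, and every summand of $\K$ has degree at least $-\gamma-1$.

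Suppose $b_{i+1}-b_i\ge\gamma+2$. The summands of degree greater than $b_i$ form a subbundle $F\subset\ev^*T_X$ on $B\times\pp^1$, of some rank $r$ with $0<r<m$, and
\begin{equation}\label{unstable}
\deg F_\phi>r\iota e/m .
\end{equation}
It defines a lift of $\ev$ to the Grassmann bundle of $T_X$. The derivative of this lift along the fibers of $\ev$ is a map $\K\to\mathcal{H}om(F_\phi,T/F_\phi)$. All summands of the target have degree at most $-\gamma-2$, so the derivative vanishes. By Step 1, the lift is constant on a general fiber of $\ev$. So there is a saturated subsheaf $\mathcal{F}\subset T_X$ whose pullback agrees with $F$ on a dense open set.

\smallskip
\textit{Step 3: comparing degrees.} Write $\det\mathcal{F}=\O_X(c)$. The bundle $T_X$ is stable \cite{PW}, so $c\le(r\iota-1)/m$. The curves of $B$ may meet the locus where $\mathcal{F}$ is not a subbundle, and we must bound the resulting correction.

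Let $\mathfrak{a}$ be the ideal of zeros of the section of $\bigwedge^rT_X(-c)$ defined by $\mathcal{F}$. Its zero locus has codimension at least $2$. Since $\Omega_X(2)$ is globally generated, so is $\mathfrak{a}(2r-c)$. Thus $\mathfrak{a}$ has multiplicity at most $d(2r-c)$ at every point.

Take a log resolution $\widetilde{X}\to X$ of $\mathfrak{a}$, with exceptional divisors $E_l$, and write
\[\mathfrak{a}\cdot\O_{\widetilde X}=\O\Big(-\sum c_lE_l\Big),\qquad K_{\widetilde{X}/X}=\sum k_lE_l,\qquad k_l\ge1 .\]
The log canonical threshold is at least the reciprocal of the largest multiplicity \cite[Proposition 9.5.13]{Laz}. Therefore
\[c_l\le d(2r-c)(k_l+1)\le2d(2r-c)k_l .\]
The strict transforms $\widetilde{C}$ of the curves of $B$ sweep out $\widetilde{X}$, so the general one is free. Its deformations have dimension $\iota e+m-K_{\widetilde{X}/X}\cdot\widetilde{C}$, while $\dim B=\iota e+m-\gamma$. Hence $K_{\widetilde{X}/X}\cdot\widetilde{C}\le\gamma$. Using $e>4dm^2\gamma$, we conclude that
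\[\deg F_\phi=ce+\sum c_l\,E_l\cdot\widetilde{C}\le c(e-2d\gamma)+4dr\gamma\le\frac{(r\iota-1)e}{m}+4dr\gamma<\frac{r\iota e}{m}.\]
This contradicts \eqref{unstable}. The bound on $w$ follows from $\sum_{i<j}(j-i)\le m^3/6$.
\end{proof}

\section{Proof of Theorem \ref{1}}

We first combine the two previous sections.

\begin{Proposition}\label{combine}
Let $B\subset M_D$ be an irreducible locally closed subvariety of free maps of degree $e$, of codimension $\gamma\ge km$ in $\Mor(\pp^1,X)$. Suppose that $e\ge m^4(\gamma+1)$, and that for general $\phi\in B$ every summand of $N_\phi$ has degree at least $4\gamma$. Then $\kappa$ is surjective at a general point of $B$.
\end{Proposition}

\begin{proof}
Since $4d\le4(m-1)\le m^2$, Proposition \ref{GM} applies. As $m\ge3$ and $\iota\ge3$,
\[5\gamma+4w(T_\phi)+(k+3)m^2\le(\gamma+1)\Big(5+\tfrac23m^3+m+3m^2\Big)<3m^3(\gamma+1)\le\frac{\iota e}{m}.\]
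The right side is $\mu(T_\phi)$, so Theorem \ref{versal} gives the result.
\end{proof}

\subsection{The dimension of $R_{\vec{a}}(X)$}
Write $u=u(\vec{a})$ and assume $e\ge n^4(u+1)$. From the definition of $u$,
\begin{equation}\label{spread}
\sum_j(a_j-a_1)\le u+m-2 .
\end{equation}
It follows that $(m-1)a_1\ge3e-u-m$, and so $a_1\ge4u$. In particular, every curve in $R_{\vec{a}}(X)$ is free. Each component of $R_{\vec{a}}(X)$ has codimension $\gamma\le u$. By Proposition \ref{combine} with $D=\emptyset$, the map $\kappa$ is surjective at its general point. Now (K2) gives every assertion of Theorem \ref{1} except non-emptiness.

\subsection{Existence}
Assume $e\ge n^5(u+n)$, and put $k:=\sum_j(a_j-a_1)$. By \eqref{spread}, we have $e\ge m^4(km+1)$. We construct a curve with $k$ cusps and a perfectly balanced normal bundle, and then remove the cusps in prescribed directions.

\begin{Lemma}\label{cusp}
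There are a reduced divisor $D$ of degree $k$ and a map $\phi_0\in M_D$ of degree $e$ such that $H^1(T_{\phi_0}(-2D))=0$ and $N_{\phi_0}\cong\O(a_1)^{m-1}$.
\end{Lemma}

\begin{proof}
Take a general free map of degree $m^2$. Its restricted tangent bundle has slope at least $3m$. By Proposition \ref{GM} with $\gamma=0$, all its summands have degree at least $2m$. Precompose with a general self-map of $\pp^1$ of degree $2k+1$, and let $D$ consist of $k$ of the ramification points. The composite is constant on each component of $2D$, and all summands of its restricted tangent bundle have degree at least $b:=2m(2k+1)$.

Attach $e-m^2(2k+1)$ free lines at general points. On the resulting nodal curve, the pullback of $T_X$ has no $H^1$ after twisting down by any effective divisor of degree at most $b+1$ on the main component, away from the nodes. So the map can be smoothed while keeping its restriction to $2D$ fixed \cite[Theorem II.1.7]{K}. By semicontinuity, we get a map $\pp^1\to X$ of degree $e$, ramified along a reduced divisor of degree $k$ that we again call $D$, with all summands of $T$ of degree at least $b$.

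Since $b\ge2k+1$, we have $H^1(T(-2D-2x))=0$ for all $x\in\pp^1$. Thus the maps ramified along $D$ form a smooth variety of codimension $km$ near this one. Moreover, additional ramification at a given point imposes $m\ge3$ further conditions, so a general such map $\phi_0$ lies in $M_D$.

The quotient $N_{\phi_0}$ of $T_{\phi_0}$ has all summands of degree at least $b\ge4km$. Proposition \ref{combine}, applied to this component of $M_D$, shows that $\kappa$ is surjective at $\phi_0$. But $\kappa=0$ at a general point of the component, by (K1). Hence $u(N_{\phi_0})=0$. Finally, $\deg N_{\phi_0}=\iota e-2-k=(m-1)a_1$.
\end{proof}

Let $D=\{t_1,\ldots,t_k\}$. Choose local coordinates on $X$ at $\phi_0(t_i)$ so that $(\sigma/h)(t_i)$ is the first coordinate vector. For $\phi$ near $\phi_0$, write $d\phi/dt=(f_1,\ldots,f_m)$ near $t_i$. Then $f_1$ has a single simple zero $\tau_i$ near $t_i$, and Weierstrass division gives
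\[f_j=q_jf_1+\varepsilon_{ij}(\phi),\qquad 2\le j\le m,\]
with $\varepsilon_{ij}$ independent of $t$ and zero at $\phi_0$. The derivative of $\varepsilon_{ij}$ at $\phi_0$ in the direction $v$ is $v_j'(t_i)$. Since $H^1(T_{\phi_0}(-2D))=0$, these derivatives are independent. We can therefore choose a holomorphic family $\phi_{s,\lambda}$, where $\lambda=(\lambda_i)$ lies in a bounded open subset of $(\cc^{m-1}\setminus0)^k$ and $s\in\cc$ is small, such that
\[\phi_{0,\lambda}=\phi_0\qquad\text{and}\qquad\varepsilon_{ij}(\phi_{s,\lambda})=s\lambda_{ij}.\]

For $s\ne0$ these maps are immersions. Near $t_i$, the conormal bundle consists of the covectors $(y_1,\ldots,y_m)$ with
\[\sum_{j\ge2}\lambda_{ij}y_j(\tau_i)=0,\qquad y_1=-\sum_{j\ge2}q_jy_j-\frac{s}{f_1}\sum_{j\ge2}\lambda_{ij}y_j .\]
These equations define a vector bundle for all $(s,\lambda)$, including $s=0$. Away from the points $t_i$, it glues to the kernel of the codifferential. Let $N_{s,\lambda}$ be the dual bundle. For $s\neq0$ it is the normal bundle of $\phi_{s,\lambda}$. For $s=0$ it is obtained from $N_{\phi_0}$ by allowing a simple pole at each $t_i$ in the direction $\lambda_i$.

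Partition $D$ into subsets $D_1,\ldots,D_{m-1}$ with $|D_j|=a_j-a_1$. For $t_i\in D_j$, let $\lambda_i^0$ point along the $j$th summand of $N_{\phi_0}=\O(a_1)^{m-1}$, and let $\lambda$ vary near $\lambda^0$. Then
\[N_{0,\lambda^0}=\bigoplus_j\O(a_1)(D_j)\cong\O(\vec{a}).\]
For $t_i\in D_j$ and $l\ne j$, move $\lambda_i$ toward the $l$th summand. The resulting Kodaira--Spencer classes span the image of the coboundary map
\[H^0(\O(D_l)|_{D_j})\longrightarrow H^1(\O(D_l-D_j)).\]
This map is surjective because $H^1(\O(D_l))=0$, and the targets add up to $H^1(\End\,\O(\vec{a}))$. So the family $N_{s,\lambda}$ is versal at $(0,\lambda^0)$ even after restriction to $s=0$.

It follows that the locus where $N_{s,\lambda}\cong\O(\vec{a})$ is smooth at $(0,\lambda^0)$ and transverse to the hypersurface $s=0$. It therefore contains points with $s\ne0$, and these are immersions with normal bundle $\O(\vec{a})$. This completes the proof of Theorem \ref{1}. \qed

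\end{document}
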